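\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14.5cm,textheight=22cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Kb}{\overline{K}}
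\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\infl}{\operatorname{inf}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\title[A height bound for ring $SO(2)$--spectra with finite fixed points]{A height bound for na\"{i}ve-commutative ring $SO(2)$--spectra with finite fixed points, and equivariant elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Circle-equivariant elliptic cohomology is represented by a na\"{i}ve-commutative ring spectrum whose fixed points form a perfect module over the underlying ring spectrum. We show that it has no analogue at higher chromatic height: an $E_\infty$--ring admitting a circle-equivariant refinement with these two properties is $K(n)$--acyclic for all $n\geq 3$. At height two, the same two properties produce an elliptic curve, although no curve or group law is assumed. In particular, a homotopy fixed point spectrum of height two Lubin--Tate theory has such a refinement exactly when the group consists of automorphisms of a supersingular elliptic curve. Curves of every genus give such theories rationally, but genus greater than one is impossible at every finite positive height.
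\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Equivariant cohomology theories from curves}
Let $\T=SO(2)$. Greenlees \cite{Gre05} attached a rational $\T$--spectrum $EC$ to an elliptic curve $C$ in characteristic zero. Barnes, Greenlees and K\k{e}dziorek \cite{BGK} proved that $EC$ is a na\"{i}ve-commutative ring, that is, an $E_\infty$--ring with no norm maps required, and that its modules are sheaves on $C$. Following Lurie \cite{Lur09}, Gepner and Meier \cite{GM} constructed the integral theory, and Gepner, Linskens and Pol \cite{GLP} made it a global $E_\infty$--ring.

Because an elliptic curve is proper, these theories have a finiteness property which equivariant $K$--theory and Borel cohomology lack. The basic instance is the theorem of Gepner and Meier that
\[
\TMF^{\T}\simeq \TMF\oplus\Sigma\TMF .
\]
We give the property a name.

\begin{definition}\label{def:proper}
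Let $k$ be an $E_\infty$--ring. A \emph{$\T$--refinement} of $k$ is a na\"{i}ve-commutative ring $\T$--spectrum $R$ with a map $\infl k\to R$ of na\"{i}ve-commutative rings which is an equivalence of underlying spectra. It is \emph{proper} if $R^{\T}$ is a perfect $k$--module.
\end{definition}

One would like to know what comes after elliptic cohomology. Non-equivariantly, curves of higher genus and abelian varieties lead to theories of higher chromatic height \cite{GoM,BL}, and Greenlees' programme \cite{Gre07} is to express the geometry behind such theories equivariantly. For a finite group there is no barrier, since the Borel theory of any Lubin--Tate spectrum has perfect fixed points \cite{HS}. Rationally there is none either, since a pointed projective curve of any genus gives a proper $\T$--refinement (Example \ref{ex:rational}).

Linskens, Meier and Neugebauer \cite{LMN} have recently classified global $E_\infty$--rings, for abelian compact Lie groups, by generalised one-dimensional groups. They note that actual group schemes only reach height two, whereas the generalised objects reach every height. In their setting the group structure comes from equivariance for tori of all ranks. A single $\T$--spectrum carries no such structure, and we know of no earlier restriction on the height of a proper $\T$--refinement. We show that properness alone imposes one.

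\subsection*{Contents of Part 1}
The following is proved as Theorem \ref{thm:height}.

\begin{thmA}
If an $E_\infty$--ring $k$ has a proper $\T$--refinement, then $L_{K(n)}k=0$ for every prime $p$ and every $n\geq 3$.
\end{thmA}

This applies to Lubin--Tate theories and topological automorphic forms of height at least three, to $MU$ and to the sphere. The bound is attained by $\TMF$. The circle may be replaced by any compact Lie group of positive dimension (Corollary \ref{cor:lie}).

The proof attaches a projective curve $X_R$ to a proper refinement $R$ and a map from $k$ to a Lubin--Tate theory of height $n\geq1$. This curve always has genus at most one (Corollary \ref{cor:genus}). So the theories built from curves of higher genus are a rational phenomenon.

\subsection*{Summary of the argument}
After base change we may suppose that $k$ is a Lubin--Tate theory $E$, with formal group $\G$. Each piece of structure on $R$ then has a geometric meaning.
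\[
\begin{array}{lcl}
\text{the Tate square} & \rightsquigarrow & \text{a ring of Laurent series on }\G\\[2pt]
\text{properness} & \rightsquigarrow & \text{it is a ring of functions on a curve }X_R\\[2pt]
\text{commutativity} & \rightsquigarrow & \text{each isogeny of }\G\text{ extends to a finite map of curves}\\[2pt]
n\geq 2 & \rightsquigarrow & \text{these maps have affine monodromy.}
\end{array}
\]
The Riemann--Hurwitz formula then shows that the torsion group $(\Q_p/\Z_p)^n$ of $\G$ acts faithfully on a finite cover of $X_R$. The cover must have genus one, and $n$ must be $2$.

Several classical ideas enter. Recovering a curve from a ring of Laurent series is the Krichever correspondence \cite{Mum,SW}, and Morava \cite{Mor} has emphasised the link between this circle of ideas and $\T$--Tate cohomology. That power operations are isogenies is due to Ando and Strickland \cite{And,Str}. The genus bound is the familiar reason why Frobenius does not lift on curves of higher genus \cite{Ray}. The count of branch cycles is in the tradition of Ritt's work on commuting rational functions \cite{Rit} and of the study of Latt\`es maps \cite{Mil,GMS}.

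\subsection*{Contents of Part 2: Height two}
At the extremal height the argument produces an elliptic curve over the Lubin--Tate ring itself. The precise form of the next statement is Theorem \ref{thm:elliptic}.

\begin{thmB}
Let $R$ be a proper $\T$--refinement of $k$, and let $k\to E$ be a map to a Lubin--Tate theory of height two over an algebraically closed field. Then $R$ determines an elliptic curve $C$ over $\pi_0E$ and an isomorphism of formal groups $\G\cong\widehat{C}$. The curve $X_R$ is either the geometric generic fibre of $C$ or its quotient by an involution $z\mapsto c-z$.
\end{thmB}

Both alternatives occur. As a consequence, for a closed subgroup $U$ of the height two Morava stabilizer group, $E^{hU}$ has a proper $\T$--refinement if and only if $U$ is a group of automorphisms of a supersingular elliptic curve (Corollary \ref{cor:stab}). Among these spectra, properness therefore singles out algebras over $\TMF$.

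The curve $X_R$ is a coarse invariant, and we do not classify proper refinements up to equivalence. We also say nothing about refinements which, like equivariant $K$--theory, are of finite type without being proper.

\subsection*{Notation}
We work in the $\infty$--category $\Sp^{\T}$ of genuine $\T$--spectra, with smash product $\otimes$. Its commutative algebras are the na\"{i}ve-commutative rings. We write $\infl$ for inflation from the trivial group and $\cF$ for the family of finite subgroups of $\T$.

\part{The height bound}

\section{Recollections}

\subsection{The Tate square}
Let $R$ be a $\T$--refinement of $k$, and put $\Theta(R)=(\widetilde{E}\T\otimes R)^{\T}$. The Borel completion of $R$ is that of $\infl k$. So the Tate square \cite{GMay} is a pullback of commutative $k$--algebras
\begin{equation}\label{eq:tate}
\vcenter{\xymatrix{
R^{\T}\ar[r]\ar[d] & \Theta(R)\ar[d]\\
k^{B\T}\ar[r] & k^{t\T}.
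}}
\end{equation}

\begin{lemma}\label{lem:basechange}
If $k$ has a proper $\T$--refinement, then so does every commutative $k$--algebra $k'$.
\end{lemma}

\begin{proof}
Take $R'=\infl k'\otimes_{\infl k}R$. Fixed points commute with colimits, so $(R')^{\T}\simeq k'\otimes_kR^{\T}$.
\end{proof}

\subsection{Lubin--Tate theories}\label{sec:LT}
In this paper a \emph{Lubin--Tate theory} is the $E_\infty$--ring $E$ of a formal group $\G_0$ of height $n\geq1$ over an algebraically closed field $\kappa$ of characteristic $p$. Thus $E_0=\pi_0E\cong W(\kappa)\ps{u_1,\dots,u_{n-1}}$, with maximal ideal $\fm$, and $E^0(B\T)=E_0\ps{x}$ is the ring of functions on the universal deformation $\G$.

\begin{theorem}[{Burklund--Schlank--Yuan \cite{BSY}}]\label{thm:BSY}
If $k$ is an $E_\infty$--ring and $L_{K(n)}k\neq0$, there is an $E_\infty$--map from $k$ to a Lubin--Tate theory of height $n$.
\end{theorem}

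On an $E$--module with flat homotopy groups, $K(n)$--localisation has the effect of $\fm$--adic completion \cite{HS}. In particular
\[
F:=\pi_0L_{K(n)}E^{t\T}=E_0\ls{x}^{\wedge}_{\fm}.
\]
Its elements are the series $\sum_{i\in\Z}c_ix^i$ with $c_i\to0$ as $i\to-\infty$.

\begin{theorem}[Ando, Strickland \cite{And,Str}; see also \cite{AHS,Rez}]\label{thm:power}
For $r\geq0$, subgroups of $\G$ of order $p^r$ are classified by a finite free $E_0$--algebra $O_r$. For every $K(n)$--local commutative $E$--algebra $Y$ there is a ring homomorphism
\[
\psi_r\colon\pi_0Y\lra\pi_0Y\otimes_{E_0}O_r,
\]
natural in $Y$. For $Y=E$ it classifies the quotient of $\G$ by the universal subgroup, regarded as a deformation by means of Frobenius. For $Y=E^{B\T}$ it sends $x$ to the quotient isogeny.
\end{theorem}

\section{Preliminaries}

\subsection{Meromorphic functions on the formal group}
Let $K=\Frac E_0$, and fix an algebraic closure $\Kb$. The letter $D$ always denotes a finite $E_0$--subalgebra of $\Kb$, which we enlarge when necessary. It is a complete local domain with residue field $\kappa$. We put $F_D=F\otimes_{E_0}D$, the completion of $D\ls{x}$, and
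\[
\cM=\bigcup_D\Frac\bigl(D\ps{x}\bigr)=\Kb\cdot\Frac\bigl(E_0\ps{x}\bigr)\ \subset\ \Kb\ls{x}.
\]

The $p$--power torsion points of $\G$ with values in the rings $D$ form a group $H_\infty\cong(\Q_p/\Z_p)^n$. Let $H_r\cong(\Z/p^r)^n$ be its $p^r$--torsion subgroup. We identify a point with its $x$--coordinate. The group $H_\infty$ acts on $\cM$ by the $\Kb$--linear automorphisms
\[
\tau_h\colon x\longmapsto x+_{\G}h .
\]

\begin{lemma}\label{lem:invariant}
If $u\in\cM$ is regular at $x=0$ and fixed by $H_\infty$, then $u\in\Kb$.
\end{lemma}

\begin{proof}
Write $u=a/b$ with $a,b\in D\ps{x}$ and $b(0)\neq0$. Setting $x=0$ in the equation $\tau_h(a)b=a\tau_h(b)$ shows that $b(0)a-a(0)b$ vanishes at every $h\in H_\infty$. By Weierstrass division this series is divisible by $[p^r](x)$ for all $r$. These elements lie in increasing powers of the maximal ideal of $D\ps{x}$, so the series is zero.
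\end{proof}

\subsection{Quotient isogenies}
Let $H\subset H_\infty$ be a subgroup of order $p^r$, defined over $D$. It is classified by a map $O_r\to D$, so Theorem \ref{thm:power} gives natural ring homomorphisms
\[
\psi_H\colon\pi_0Y\lra\pi_0Y\otimes_{E_0}D.
\]
Write $\alpha_H\colon E_0\to D$ for the case $Y=E$, and $f_H=\psi_H(x)\in D\ps{x}$. Then $f_H\colon\G\to\alpha_H^*\G$ is an isogeny with kernel $H$. Hence it is fixed by $H$, and it is a unit multiple of $\prod_{h\in H}(x-h)$.

The element $f_H$ is invertible in $F_D$. We may therefore regard $D\ps{x}[1/f_H]$ as a subring both of $\cM$ and of $F_D$. Naturality for the maps $E^{B\T}\to E^{\mathbb{CP}^m}$ and $E^{B\T}\to L_{K(n)}E^{t\T}$ shows that on $E_0\ls{x}\subset F$ we have
\begin{equation}\label{eq:psi}
\psi_H\Bigl(\sum_ic_ix^i\Bigr)=\sum_i\alpha_H(c_i)f_H^{\,i}\ \in\ D\ps{x}[1/f_H].
\end{equation}

\begin{lemma}\label{lem:alpha}
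The map $\alpha_H$ extends to an automorphism of $\Kb$.
\end{lemma}

\begin{proof}
Choose $m$ with $H\subseteq H_m$ and suppose that $H_m$ is defined over $D$. The subgroup $f_H(H_m)$ of $\alpha_H^*\G$ is classified by a map $O_{r'}\to D$ extending $\alpha_H$, whose image is integral over $\alpha_H(E_0)$. The composite $\beta\colon E_0\xrightarrow{\psi_{r'}}O_{r'}\to D$ classifies the deformation $\G/H_m$.

Multiplication by $p^m$ identifies this quotient with $\G$, changing only the marking of the special fibre. So $\beta$ is an automorphism of $E_0$ followed by the inclusion in $D$. It follows that $E_0$, and hence $D$, is integral over $\alpha_H(E_0)$. Thus $\alpha_H(E_0)$ has the same Krull dimension as the domain $E_0$, and $\alpha_H$ is injective. Finally $\Kb$ is algebraic over the fraction field of $\alpha_H(E_0)$, which gives the extension.
\end{proof}

\subsection{Affine permutation groups}
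In this subsection $H=(\Z/p^r)^n$, with $r\geq1$ and $n\geq2$.

\begin{lemma}\label{lem:dilation}
Let $\gamma$ be a permutation of $H$ which, for every subgroup $H'$, carries cosets of $H'$ to cosets of $H'$. Then $\gamma(a)=sa+h$ for some $s\in(\Z/p^r)^\times$ and $h\in H$.
\end{lemma}

\begin{proof}
The hypothesis gives $\gamma(a)-\gamma(b)\in\langle a-b\rangle$ for all $a,b$. After a translation we may assume $\gamma(0)=0$, so that $\gamma(a)\in\langle a\rangle$. For $b$ of order $p^r$, define $s_b\in\Z/p^r$ by $\gamma(b)=s_bb$. If $\langle a\rangle\cap\langle b\rangle=0$, the equation $\gamma(a)-s_bb=c(a-b)$ forces $c=s_b$ and $\gamma(a)=s_ba$.

Fix $a_0$ of order $p^r$. Since $H$ has at least three subgroups of order $p$, for any $a$ there is $b$ of order $p^r$ such that $\langle b\rangle$ meets both $\langle a\rangle$ and $\langle a_0\rangle$ trivially. Then $s_b=s_{a_0}$ and $\gamma(a)=s_{a_0}a$.
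\end{proof}

Write $\cyc(\gamma)$ for the number of cycles of a permutation $\gamma$, including fixed points.

\begin{lemma}\label{lem:cycles}
Let $S\subseteq(\Z/p^r)^\times$ be a subgroup, and let $\Gamma=H\rtimes S$ act affinely on $H$. Suppose that $\Gamma$ is generated by non-identity elements $\gamma_1,\dots,\gamma_b$ with product $1$, and that
\[
\sum_{i=1}^b\bigl(|H|-\cyc(\gamma_i)\bigr)=2|H|-2 .
\]
Then $|S|\leq10^4$.
\end{lemma}

\begin{proof}
Put $c(\gamma)=\cyc(\gamma)/|H|$, so that $\sum_i(1-c(\gamma_i))<2$. By Burnside's lemma, $c(\gamma)$ is the average over $\langle\gamma\rangle$ of the proportion of points fixed. The fixed set of $a\mapsto sa+h$ is empty or a coset of $\ker(s-1)$.

A non-identity element therefore fixes a proportion at most $p^{-n}\leq1/4$. Hence $c(\gamma_i)\leq5/8$, and $b\leq5$. Also $b\geq3$, because $\Gamma$ is not cyclic.

Next, if $s-1$ has additive order $p^j$ in $\Z/p^r$, then $|\ker(s-1)|/|H|=p^{-nj}$, and there are at most $p^j$ such $s$. So
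\[
\sum_{s\in S}\frac{|\ker(s-1)|}{|H|}\leq\sum_{j\geq0}p^{j-nj}\leq2 .
\]
Consequently $c(\gamma)\leq2/m$ whenever the image of $\gamma$ in $S$ has order $m$.

Let $m_1\geq m_2\geq\cdots\geq m_b$ be the orders of the images of the $\gamma_i$ in $S$. Using the two largest and one other, we obtain $2-4/m_2+3/8<2$. Thus $m_2\leq10$. Any one generator may be omitted, so the abelian group $S$ is generated by at most four elements of order at most $10$.
\end{proof}

\section{The curve of a proper refinement}\label{sec:curve}

Let $R$ be a proper $\T$--refinement of a Lubin--Tate theory $E$. Define subrings
\[
B=\operatorname{im}\bigl(\pi_0L_{K(n)}\Theta(R)\lra F\bigr),\qquad A=B\cap E_0\ls{x}.
\]
One should think of $B$ as the functions on a curve with a disc removed, and of $A$ as those functions which extend across the disc with a pole at its centre. We write $DB$ and $DA$ for their $D$--spans in $F_D$.

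\begin{lemma}\label{lem:fredholm}
There are an integer $N\geq0$ and elements $b_j\in A$, for $j>N$, such that
\[
b_j\in x^{-j}+x^{-N}E_0\ps{x}.
\]
The $E_0$--module $B_N=B\cap x^{-N}E_0\ps{x}$ is finitely generated. Every element of $B$ has the form $b'+\sum_{j>N}c_jb_j$, with $b'\in B_N$ and $c_j\to0$ in $E_0$.
\end{lemma}

\begin{proof}
The perfect $E$--module $R^{\T}$ is $K(n)$--local. Localising \eqref{eq:tate} therefore gives an exact sequence
\[
\pi_0R^{\T}\lra\pi_0L_{K(n)}\Theta(R)\oplus E_0\ps{x}\lra F\lra\pi_{-1}R^{\T},
\]
whose outer terms are finitely generated. Hence $B\cap E_0\ps{x}$ and $Q=F/(B+E_0\ps{x})$ are finitely generated. The first fact implies that $B_N$ is finitely generated for every $N$.

The finite-dimensional vector space $Q/\fm Q$ is a quotient of $\kappa\ls{x}/\kappa\ps{x}$. By Nakayama's lemma, $Q$ is generated by $x^{-1},\dots,x^{-N}$ for some $N$. Thus $F=B+x^{-N}E_0\ps{x}$, which provides the $b_j$.

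Lifts of the $b_j$ define a map $L_{K(n)}\bigoplus_jE\to L_{K(n)}\Theta(R)$. So $B$ contains every sum $\sum_jc_jb_j$ with $c_j\to0$. Given $b\in B$, let $c_j$ be its coefficient of $x^{-j}$. Then $b-\sum_{j>N}c_jb_j$ lies in $B_N$.
\end{proof}

\begin{corollary}\label{cor:fredholm}
We have $DB\cap D\ls{x}=DA$. For each $m$, the $D$--module $DB\cap x^{-m}D\ps{x}$ is finitely generated.
\end{corollary}

\begin{proof}
An element of $DB$ has the form $b'+\sum_{j>N}d_jb_j$ with $b'\in DB_N$, and $d_j$ is its coefficient of $x^{-j}$. A bound on the order of the pole bounds the indices $j$ which occur.
\end{proof}

Let $\cK\subset\cM$ be the field generated by $\Kb$ and $A$. It contains
\[
t=b_{N+1}/b_{N+2}\ \in\ x\cdot E_0\ps{x}^{\times}.
\]

\begin{lemma}\label{lem:field}
The field $\cK$ is a function field in one variable over $\Kb$.
\end{lemma}

\begin{proof}
The $\Kb$--span of $A$ is the sum of the finite-dimensional space $\Kb B_N$ and the lines $\Kb b_j$. By induction on the order of the pole, it is a finitely generated module over the polynomial ring $\Kb[b_{N+1}]$.
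\end{proof}

\begin{definition}
The \emph{curve of $R$} is the smooth projective curve $X_R$ over $\Kb$ with function field $\cK$. For a proper refinement of $k$ and a map $k\to E$, we first change base as in Lemma \ref{lem:basechange}.
\end{definition}

The conclusions of Lemma \ref{lem:fredholm} do not restrict the height: the completion of $E_0[x^{-1}]$ satisfies them for every $n$. The restriction will come from the multiplicative structure.

\section{Power operations and the proof of the height bound}

We continue with $R$ and $E$ as in Section \ref{sec:curve}. The map $L_{K(n)}\Theta(R)\to L_{K(n)}E^{t\T}$ is a map of commutative $E$--algebras. Therefore, for each finite $H\subset H_\infty$,
\begin{equation}\label{eq:stable}
\psi_H(B)\subseteq DB .
\end{equation}
Let $\cK_H\subset\cM$ be the field generated by $\Kb$ and $\psi_H(A)$. The next result says that the isogeny $f_H$ extends from the formal group to the whole curve.

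\begin{proposition}\label{prop:isogeny}
The field $\cK_H$ is a function field of the same genus as $\cK$. It is equal to $\cK\cap\cM^H$, and $[\cK:\cK_H]=|H|$. The embeddings of $\cK$ over $\cK_H$, into an algebraic closure of $\cM$, are the restrictions of the $\tau_h$ with $h\in H$.
\end{proposition}

\begin{proof}
Write $f=f_H$. By Lemma \ref{lem:alpha}, formula \eqref{eq:psi} extends to an automorphism of $\Kb\ls{x}$ which preserves $\Kb$ and carries $\cK$ onto $\cK_H$. So the genera agree. The same formula shows that $\cK_H\subseteq\cM^H$.

\emph{Step 1: $\cK_H\subseteq\cK$.} Let $b\in A$, and choose $j$ with $\psi_H(b)\in f^{-j}D\ps{x}$. The $D$--module $D\ls{x}/f^jD\ls{x}$ has finite rank, by Weierstrass preparation, whereas $DA$ has infinite rank. So there is a non-zero $a\in DA\cap f^jD\ls{x}$. By \eqref{eq:stable} and Corollary \ref{cor:fredholm},
\[
a\,\psi_H(b)\in DB\cap D\ls{x}=DA .
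\]
Hence $\psi_H(b)\in\cK$.

\emph{Step 2: $\delta=[\cK:\cK_H]$ is at most $|H|$.} The degree is finite, because $\cK_H$ contains a non-constant function. Choose a basis $a_1,\dots,a_\delta\in A$ of $\cK$ over $\cK_H$, and choose $m$ with all $a_i\in x^{-m}E_0\ps{x}$. The elements $\psi_H(b_l)$ have poles of different orders at $x=0$. So the $\delta(j-N)$ products
\[
a_i\,\psi_H(b_l),\qquad1\leq i\leq\delta,\quad N<l\leq j,
\]
are linearly independent over $\Kb$. They lie in $DB\cap x^{-m}f^{-j}D\ps{x}$.

The quotient $x^{-m}f^{-j}D\ps{x}/x^{-m}D\ps{x}$ is free of rank $|H|j$. By Corollary \ref{cor:fredholm}, the module containing our products thus has rank at most $|H|j$ plus a constant independent of $j$. Letting $j\to\infty$ gives $\delta\leq|H|$.

\emph{Step 3: the embeddings.} For $h\neq0$ we have $t(h)\neq0=t(0)$, so $\tau_ht\neq t$. The $\tau_h$ with $h\in H$ therefore restrict to $|H|$ distinct embeddings of $\cK$ over $\cK\cap\cM^H$. This gives
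\[
|H|\leq[\cK:\cK\cap\cM^H]\leq[\cK:\cK_H]\leq|H|,
\]
and the remaining assertions follow.
\end{proof}

\begin{corollary}\label{cor:genus}
For every height $n\geq1$, the curve $X_R$ has genus at most one.
\end{corollary}

\begin{proof}
Take $H\neq0$. If the genus is $g$, the Riemann--Hurwitz formula for $\cK/\cK_H$ gives $2g-2\geq|H|(2g-2)$.
\end{proof}

Let $\cL_r\subset\cM$ be the compositum of the fields $\tau_h\cK$ for $h\in H_r$, and put $\cL=\bigcup_r\cL_r$. By Proposition \ref{prop:isogeny}, $\cL_r$ is the Galois closure of $\cK$ over $\cK_{H_r}$. The group $\Gamma_r=\Gal(\cL_r/\cK_{H_r})$ permutes the embeddings of $\cK$ faithfully, and we identify the set of embeddings with $H_r$.

\begin{proposition}\label{prop:monodromy}
Suppose $n\geq2$. Then $\Gamma_r=H_r\rtimes S_r$, acting affinely on $H_r$, where $S_r=\Gal(\cL_r/\cK)$ is a subgroup of $(\Z/p^r)^\times$. The extension $\cL/\cK$ is finite.
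\end{proposition}

\begin{proof}
The $\tau_h$ with $h\in H_r$ preserve $\cL_r$, so $\Gamma_r$ contains the translations of $H_r$. Let $H'\subseteq H_r$ be a subgroup. By Proposition \ref{prop:isogeny} we have $\cK_{H_r}\subseteq\cK_{H'}\subseteq\cK$, and the embeddings $\tau_a$ and $\tau_b$ agree on $\cK_{H'}$ exactly when $a-b\in H'$. This relation is preserved by $\Gamma_r$. Lemma \ref{lem:dilation} now gives the form of $\Gamma_r$, and $S_r$ is the stabiliser of $0$.

It remains to bound $[\cL_r:\cK]=|S_r|$ independently of $r$. If $X_R$ has genus one, then $\cK/\cK_{H_r}$ corresponds to an isogeny of elliptic curves. It is Galois, and $S_r=1$.

If $X_R$ has genus zero, then $\cK/\cK_{H_r}$ corresponds to a rational function of degree $|H_r|$ with monodromy group $\Gamma_r$. As we are in characteristic zero, its branch cycles generate $\Gamma_r$ and have product $1$. The Riemann--Hurwitz formula is the remaining hypothesis of Lemma \ref{lem:cycles}, so $|S_r|\leq10^4$.
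\end{proof}

\begin{proposition}\label{prop:genusone}
Suppose $n\geq2$. Then $n=2$, the function field $\cL$ has genus one, and $H_\infty$ acts on it as the group of all translations of $p$--power order.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:monodromy}, $\cL$ is a function field in one variable over $\Kb$. The group $H_\infty\cong(\Q_p/\Z_p)^n$ acts on it, faithfully since $t\in\cL$. A curve of genus at least two has a finite automorphism group, and $PGL_2(\Kb)$ does not contain $(\Z/p^r)^2$ when $p^r>2$. So $\cL$ has genus one.

The translations have finite index in the automorphism group, so the divisible group $H_\infty$ acts by translations. Those of $p$--power order form a copy of $(\Q_p/\Z_p)^2$. Hence $n=2$, and $H_\infty$ is the whole of this group.
\end{proof}

\begin{theorem}\label{thm:height}
If an $E_\infty$--ring $k$ has a proper $\T$--refinement, then $L_{K(n)}k=0$ for every prime $p$ and every $n\geq3$.
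\end{theorem}

\begin{proof}
Suppose $L_{K(n)}k\neq0$ with $n\geq3$. By Theorem \ref{thm:BSY} and Lemma \ref{lem:basechange}, some Lubin--Tate theory of height $n$ has a proper refinement. This contradicts Proposition \ref{prop:genusone}.
\end{proof}

\begin{remark}
Properness was used only to know that $L_{K(n)}(E\otimes_kR^{\T})$ has finitely generated homotopy groups. For the conclusion at a given $p$ and $n$, it is therefore enough that $L_{K(n)}R^{\T}$ be dualisable among $K(n)$--local $k$--modules.
\end{remark}

\begin{corollary}\label{cor:lie}
Let $G$ be a compact Lie group of positive dimension, and let $\infl k\to R$ be a map of na\"{i}ve-commutative ring $G$--spectra which is an underlying equivalence. Suppose that $(R\otimes Z)^G$ is a perfect $k$--module for every finite $G$--spectrum $Z$. Then $L_{K(n)}k=0$ for all $n\geq3$.
\end{corollary}

\begin{proof}
Choose a circle subgroup $\T\subseteq G$. Taking $Z$ to be the dual of $G/\T_+$ shows that the restriction of $R$ to $\T$ is a proper refinement of $k$.
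\end{proof}

\part{An application to equivariant elliptic cohomology}

\section{Elliptic curves from proper refinements}

\subsection{Overview}
We now take $n=2$. If $C$ is an elliptic curve over $E_0$, an isomorphism $\G\cong\widehat{C}$ lets us expand functions on $C$ as Laurent series in $x$. In this way the function field of $C_{\Kb}$ becomes a subfield of $\cM$.

\begin{theorem}\label{thm:elliptic}
Let $R$ be a proper $\T$--refinement of a Lubin--Tate theory $E$ of height two. There are an elliptic curve $C$ over $E_0$ and an isomorphism $\G\cong\widehat{C}$ under which the function field of $C_{\Kb}$ is $\cL$. The ring of functions on the complement of the origin in $C$ consists of the elements of $\cL\cap E_0\ls{x}$ with no pole away from the origin, so these data are determined by $R$. The curve $X_R$ is either $C_{\Kb}$ or its quotient by an involution $z\mapsto c-z$.
\end{theorem}

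\begin{proof}
By Proposition \ref{prop:genusone}, $\cL$ is the function field of a curve $C_{\Kb}$ of genus one. We take as origin the point defined by the $x$--adic valuation. The function $t$ is a uniformiser there, so the completed local ring is $\Kb\ps{x}$. Three things remain to be proved.
\begin{description}
\item[Step 1] The description of $X_R$ as a quotient of $C_{\Kb}$ is Lemma \ref{lem:quotient}.
\item[Step 2] The agreement of the two formal group laws over $\Kb$ is Lemma \ref{lem:law}.
\item[Step 3] The existence of the model over $E_0$ is Proposition \ref{prop:integral}. \qedhere
\end{description}
\end{proof}

\subsection{The generic fibre}

\begin{lemma}\label{lem:quotient}
The group $\Gal(\cL/\cK)$ is trivial or generated by an involution $z\mapsto c-z$.
\end{lemma}

\begin{proof}
For large $r$ this group is $S_r\subseteq(\Z/p^r)^\times$, and its elements act on $H_r$, by conjugation, as the corresponding scalars. So the linear part of an element $\sigma$ acts on the Tate module of $C_{\Kb}$ as a scalar $s\in\Z_p^\times$, and $s$ determines $\sigma$. An automorphism has determinant one on the Tate module, so $s=\pm1$. The action on the Tate module is faithful, so the linear part of $\sigma$ is $\pm1$.
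\end{proof}

\begin{lemma}\label{lem:law}
In the coordinate $x$, the formal group law of $C_{\Kb}$ is that of $\G$.
\end{lemma}

\begin{proof}
Let $\omega$ and $\eta$ be non-zero invariant differentials of $C_{\Kb}$ and $\G$. Both lie in $\cM\,dx$ and are non-vanishing and regular at $x=0$. Both are fixed by $H_\infty$, the first by Proposition \ref{prop:genusone}. By Lemma \ref{lem:invariant}, $\omega/\eta$ is constant. In characteristic zero, an invariant differential determines the formal group law.
\end{proof}

\subsection{The integral model}
By the Riemann--Roch theorem there are unique functions
\[
\xi=x^{-2}+\cdots,\qquad\zeta=x^{-3}+\cdots
\]
in $\cL$, regular away from the origin, such that $\xi$ has no constant term and $\zeta$ has no terms in $x^{-2}$ or $x^0$.

\begin{proposition}\label{prop:integral}
The series $\xi$ and $\zeta$ lie in $E_0\ls{x}$. They satisfy the Weierstrass equation of an elliptic curve $C$ over $E_0$, and $-\xi/\zeta$ is an isomorphism $\G\cong\widehat{C}$. The ring $E_0[\xi,\zeta]$ consists of the elements of $\cL\cap E_0\ls{x}$ which are regular away from the origin.
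\end{proposition}

\begin{proof}
The group $\Gal(\Kb/K)$ acts on $\cM$ through the coefficients. It fixes $A$ and permutes $H_\infty$, so it preserves $\cL$. By uniqueness it fixes $\xi$ and $\zeta$. These therefore lie in $\Frac(E_0\ps{x})$ and define an elliptic curve $C_K$ over $K$, whose function field $K(\xi,\zeta)$ contains $t$.

We first bound the poles. Let $\fq$ be a height one prime of the factorial ring $K\otimes_{E_0}E_0\ps{x}$ at which $\xi$ or $\zeta$ has a pole. The valuation of $\fq$ is trivial on $K$, so on $K(\xi,\zeta)$ it is a multiple of the valuation at the origin. Then $t\in\fq$. Since $t$ is $x$ times a unit, $\fq=(x)$. It follows that $[x^3\xi:x^3\zeta:x^3]$ defines a morphism
\[
P\colon\Spec\bigl(K\otimes_{E_0}E_0\ps{x}\bigr)\lra C_K,
\]
under which the origin pulls back to the divisor of $x$. By Lemma \ref{lem:law} we have $P(x_1+_{\G}x_2)=P(x_1)+P(x_2)$, as this may be checked in $K\ps{x_1,x_2}$.

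It remains to exclude denominators from $E_0$. Consider the determinant
\[
\Delta=\det\bigl(1,\ \xi(x_i),\ \zeta(x_i)\bigr)_{i=1,2,3}.
\]
By the classical formula of Frobenius and Stickelberger, which expresses the collinearity rule for addition, the corresponding function on $C_K^3$ has divisor
\[
[z_1+z_2+z_3=0]+\sum_{i<j}[z_i=z_j]-3\sum_i[z_i=0].
\]
Pulling back along $P$ in each variable shows that
\[
V=\frac{(x_1x_2x_3)^3\,\Delta}{(x_1+_{\G}x_2+_{\G}x_3)\prod_{i<j}(x_i-_{\G}x_j)}
\]
is a unit of $K\otimes_{E_0}E_0\ps{x_1,x_2,x_3}$. The lowest order term of the numerator is
\[
\det(x_i^3,\ x_i,\ 1)=\pm(x_1+x_2+x_3)\prod_{i<j}(x_i-x_j),
\]
so $V$ has constant term $\pm1$.

Prime elements of $E_0$ remain prime in the factorial ring $E_0\ps{x_1,x_2,x_3}$. So $V$ is an element of $K^\times$ times a unit of that ring, and its constant term shows that $V$ is itself such a unit. Therefore all coefficients of $\Delta$ lie in $E_0$. By our normalisation, the coefficients of $x_1^0x_2^{-3}x_3^m$ and $x_1^0x_2^{-2}x_3^m$ in $\Delta$ are, up to sign, the coefficients of $x^m$ in $\xi$ and $\zeta$ respectively. Hence $\xi,\zeta\in E_0\ls{x}$.

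Both series have leading coefficient one. Successively removing polar terms shows that their Weierstrass equation has coefficients in $E_0$, and also gives the description of $E_0[\xi,\zeta]$. Let $C$ be this Weierstrass curve. The invertible series $-\xi/\zeta$ is an isomorphism $\G\cong\widehat{C}$, by Lemma \ref{lem:law}. So the formal group of the special fibre has height two. A singular Weierstrass cubic over $\kappa$ has additive or multiplicative formal group \cite{Sil}. The special fibre is therefore smooth, and the discriminant of $C$ is a unit.
\end{proof}

\section{Homotopy fixed points and examples}

\subsection{Higher real $K$--theories}
Let $E$ be a Lubin--Tate theory of height two over $\overline{\mathbb{F}}_p$. The Morava stabilizer group $\Aut(\G_0)$ acts on $E$ by $E_\infty$--maps. A closed subgroup $U$ has a homotopy fixed point ring $E^{hU}$ \cite{DH}, and the map $E^{hU}\to E$ is invariant under $U$.

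\begin{corollary}\label{cor:stab}
The ring $E^{hU}$ has a proper $\T$--refinement if and only if there are a supersingular elliptic curve $C_0$ over $\overline{\mathbb{F}}_p$ and an isomorphism $\G_0\cong\widehat{C}_0$ under which $U\subseteq\Aut(C_0)$. In particular $U$ must be finite, of order dividing $24$.
\end{corollary}

\begin{proof}
Suppose there is a proper refinement, and change base to $E$. Each $\gamma\in U$ is an automorphism of $E$ as an $E^{hU}$--algebra. It therefore acts on the Tate square, and preserves $A$. It acts on $E_0\ps{x}$ as a semilinear automorphism of $\G$. An extension of $\gamma$ to $\Kb$ thus acts on $\cM$, normalises the $\tau_h$, and preserves $\cL$ and its origin. By Proposition \ref{prop:integral}, $\gamma$ preserves $E_0[\xi,\zeta]$. Reducing modulo $\fm$ gives an automorphism of the special fibre $C_0$ of $C$ which induces $\gamma$ on $\G_0$.

Conversely, if $U\subseteq\Aut(C_0)$, the universal deformation of $C_0$ gives an $E_\infty$--map $\TMF\to E^{hU}$ \cite{Lur18}. By \cite{GM,GLP} the ring $\TMF$ has a proper refinement, so Lemma \ref{lem:basechange} applies.
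\end{proof}

For example, if $p\geq5$ and $U$ is cyclic of order $p^2-1$, then $E^{hU}$ has no proper refinement. Neither does the $K(2)$--local sphere, at any prime.

\subsection{Constructing proper refinements}
Write $k^h=F(E\T_+,\infl k)$ and $\Phi=\Phi^{\T}k^h$. If $k$ is complex oriented, $\Phi$ is obtained from $k^{B\T}$ by inverting the Euler classes $[m](x)$ for $m\geq1$. Given a map $Y\to\Phi$ of commutative $k$--algebras, let $R(Y)$ be the pullback of
\[
k^h\lra\widetilde{E}\cF\otimes k^h\longleftarrow\widetilde{E}\cF\otimes\infl Y .
\]
It is a $\T$--refinement of $k$, with
\[
R(Y)^{\T}\simeq k^{B\T}\times_{\Phi}Y,\qquad\Theta(R(Y))\simeq k^{t\T}\times_{\Phi}Y .
\]
This is the method of gluing used in \cite{Gre05,BGK}.

\begin{example}[All genera occur rationally]\label{ex:rational}
Let $X$ be a smooth projective curve over a field $L$ of characteristic zero, with a rational point $e$ and a formal parameter $x$ at $e$. Let $k=L[u^{\pm1}]$, with $u$ of degree two. Then $k^{B\T}\simeq k\ps{x}$ and $\Phi\simeq k^{t\T}\simeq k\ls{x}$ as commutative $k$--algebras. Expansion at $e$ gives a map $Y=\cO(X\setminus e)\otimes_Lk\to\Phi$. The pullback $R(Y)^{\T}$ is $R\Gamma(X;\cO)\otimes_Lk$, so $R(Y)$ is proper. Thus Corollary \ref{cor:genus} has no analogue at height zero.
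\end{example}

The first alternative in Theorem \ref{thm:elliptic} is realised by the equivariant elliptic cohomology of \cite{GM}. We end by realising the second.

\begin{example}[The quotient by an involution]
Let $E$ have height two, and let $\mathsf{C}$ be an oriented spectral elliptic curve over $E$ \cite{Lur18}. Choose a section $q$ of odd prime order $\ell\neq p$. The divisors $Z_r=q+\mathsf{C}[p^r]$ and $-Z_r$ are disjoint, and the involution $-1$ defines an action of $\Z/2$ on the complement $\mathsf{U}_r$ of their union.

The orientation, followed by translation by $q$, identifies $E^{B\T}$ with the completed local ring at the closed point of $q$. This gives maps $\cO(\mathsf{U}_r)\to E^{B\T}[1/[p^r](x)]$, and hence
\[
Y=\operatorname*{colim}_r\cO(\mathsf{U}_r)^{h\Z/2}\lra\Phi .
\]

Since the involution exchanges $Z_r$ and $-Z_r$, the cofibre of $\cO(\mathsf{C})^{h\Z/2}\to\cO(\mathsf{U}_r)^{h\Z/2}$ is the local cohomology of $\mathsf{C}$ along $Z_r$. This is also the cofibre of $E^{B\T}\to E^{B\T}[1/[p^r](x)]$. Therefore $R(Y)^{\T}\simeq\cO(\mathsf{C})^{h\Z/2}$. This module is perfect, because $\cO(\mathsf{C})$ is perfect and homotopy fixed points of finite groups preserve $K(2)$--local dualisability.

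The same comparison gives $\Theta(R(Y))\simeq\cO(\mathsf{C}\setminus\{\pm q\})^{h\Z/2}$. The elements of $A$ are thus functions invariant under $-1$, and $X_{R(Y)}$ has genus zero.
\end{example}

\begin{thebibliography}{GMS03}

\bibitem[And95]{And} M.~Ando, \emph{Isogenies of formal group laws and power operations in the cohomology theories $E_n$}, Duke Math. J. 79 (1995).

\bibitem[AHS04]{AHS} M.~Ando, M.~J.~Hopkins and N.~P.~Strickland, \emph{The sigma orientation is an $H_\infty$ map}, Amer. J. Math. 126 (2004).

\bibitem[BGK18]{BGK} D.~Barnes, J.~P.~C.~Greenlees and M.~K\k{e}dziorek, \emph{An algebraic model for rational na\"{i}ve-commutative ring $SO(2)$--spectra and equivariant elliptic cohomology}, arXiv preprint (2018).

\bibitem[BL10]{BL} M.~Behrens and T.~Lawson, \emph{Topological automorphic forms}, Mem. Amer. Math. Soc. 204 (2010).

\bibitem[BSY22]{BSY} R.~Burklund, T.~M.~Schlank and A.~Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

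\bibitem[DH04]{DH} E.~S.~Devinatz and M.~J.~Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology 43 (2004).

\bibitem[GLP24]{GLP} D.~Gepner, S.~Linskens and L.~Pol, \emph{Global 2-rings and genuine refinements}, arXiv:2407.05124.

\bibitem[GM23]{GM} D.~Gepner and L.~Meier, \emph{On equivariant topological modular forms}, Compos. Math. 159 (2023).

\bibitem[GoM00]{GoM} V.~Gorbounov and M.~Mahowald, \emph{Formal completion of the Jacobians of plane curves and higher real $K$--theories}, J. Pure Appl. Algebra 145 (2000).

\bibitem[Gre05]{Gre05} J.~P.~C.~Greenlees, \emph{Rational $S^1$--equivariant elliptic cohomology}, Topology 44 (2005).

\bibitem[Gre07]{Gre07} J.~P.~C.~Greenlees, \emph{Algebraic groups and equivariant cohomology theories}, in: Elliptic cohomology, London Math. Soc. Lecture Note Ser. 342 (2007).

\bibitem[GrM95]{GMay} J.~P.~C.~Greenlees and J.~P.~May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. 113 (1995).

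\bibitem[GMS03]{GMS} R.~M.~Guralnick, P.~M\"uller and J.~Saxl, \emph{The rational function analogue of a question of Schur and exceptionality of permutation representations}, Mem. Amer. Math. Soc. 162 (2003).

\bibitem[HS99]{HS} M.~Hovey and N.~P.~Strickland, \emph{Morava $K$--theories and localisation}, Mem. Amer. Math. Soc. 139 (1999).

\bibitem[LMN26]{LMN} S.~Linskens, L.~Meier and F.~Neugebauer, \emph{Classifying equivariant cohomology theories via spectral algebraic geometry}, arXiv:2612.04143.

\bibitem[Lur09]{Lur09} J.~Lurie, \emph{A survey of elliptic cohomology}, in: Algebraic topology, Abel Symp. 4 (2009).

\bibitem[Lur18]{Lur18} J.~Lurie, \emph{Elliptic cohomology II: Orientations}, preprint (2018).

\bibitem[Mil06]{Mil} J.~Milnor, \emph{On Latt\`es maps}, in: Dynamics on the Riemann sphere, Eur. Math. Soc. (2006).

\bibitem[Mor04]{Mor} J.~Morava, \emph{Heisenberg groups and algebraic topology}, in: Topology, geometry and quantum field theory, London Math. Soc. Lecture Note Ser. 308 (2004).

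\bibitem[Mum78]{Mum} D.~Mumford, \emph{An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg de Vries equation and related nonlinear equations}, in: Proc. Internat. Sympos. Algebraic Geometry, Kyoto 1977 (1978).

\bibitem[Ray83]{Ray} M.~Raynaud, \emph{Around the Mordell conjecture for function fields and a conjecture of Serge Lang}, Lecture Notes in Math. 1016 (1983).

\bibitem[Rez09]{Rez} C.~Rezk, \emph{The congruence criterion for power operations in Morava $E$--theory}, Homology Homotopy Appl. 11 (2009).

\bibitem[Rit23]{Rit} J.~F.~Ritt, \emph{Permutable rational functions}, Trans. Amer. Math. Soc. 25 (1923).

\bibitem[SW85]{SW} G.~Segal and G.~Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985).

\bibitem[Sil09]{Sil} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, second edition, Springer (2009).

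\bibitem[Str98]{Str} N.~P.~Strickland, \emph{Morava $E$--theory of symmetric groups}, Topology 37 (1998).

\end{thebibliography}

\end{document}
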